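\documentclass[english]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand\dmu{\,d\mu}
\newcommand\R{\mathbb R}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\cK{\mathcal K}
\newcommand\one{\mathbf 1}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\numberwithin{equation}{section}

\title[Characterization of finite speed of propagation]{Characterization of finite speed of propagation for filtration equations on metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize finite speed of propagation for the filtration equation $\partial_tu=L\varphi(u)$, where $L$ generates a strongly local Dirichlet form. Under two-sided heat kernel bounds with walk dimension $\beta$, the speed is finite if and only if $(\varphi(s)/s)^{1/(\beta-1)}$ is integrable at zero with respect to $ds/s$. No smoothness or convexity of $\varphi$ is required. For $\beta=2$ this extends the classical criterion for the Laplacian to operators with measurable coefficients, while on fractals the threshold is different. We also show that finite speed of propagation in the time scale $r^\beta$ is equivalent to a lower bound for exit times, and we find the propagation rate for the porous medium equation on Sierpi\'nski gaskets and carpets.
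\end{abstract}

\maketitle

\section{Introduction}

The question of which nonlinear diffusions propagate at finite speed goes back to Oleinik, Kalashnikov and Chzhou \cite{OKC}. For the equation $\partial_tu=\Delta\varphi(u)$ in $\R^n$ the answer is classical. Under regularity assumptions on $\varphi$, the speed is finite if and only if $\int_0^1\varphi'(s)s^{-1}\,ds<\infty$, or equivalently
\begin{equation}\label{eq:classical}
\int_0^1\frac{\varphi(s)}{s}\,\frac{ds}{s}<\infty,
\end{equation}
see Peletier \cite{Peletier}, D\'iaz \cite{Diaz} and the accounts in \cite{Kalashnikov,Vazquez}. The proofs use comparison with traveling waves and other explicit solutions.

In this paper we study the filtration equation
\begin{equation}\label{eq:PDE}
\partial_tu=L\varphi(u),\qquad u(0)=u_0,
\end{equation}
where $L$ is the generator of a strongly local Dirichlet form. Examples are uniformly elliptic operators $\operatorname{div}(a(x)\nabla\,\cdot\,)$ with symmetric measurable coefficients, Laplace--Beltrami operators and Laplacians on fractals. In general there are no traveling waves for such operators. For nonlinearities of power type, finite speed of propagation has been obtained by energy methods, both for measurable coefficients \cite{DiazVeron,ADS} and on Riemannian manifolds \cite{GrigoryanSurig}. These methods use cutoff functions with bounded gradient, which are not available on fractals. There the porous medium equation, with $\varphi(s)=s^m$ and $m>1$, was recently shown to be well posed by Chang \cite{Chang}. To our knowledge, a necessary and sufficient condition on $\varphi$ has not been known even for measurable coefficients in $\R^n$, and on fractals finite speed of propagation has not been known even for powers.

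We solve both problems. Throughout, $\varphi:[0,\infty)\to[0,\infty)$ is continuous and strictly increasing, and $\varphi(s)/s$ is bounded on $(0,1]$. We fix $\beta>1$ and write
\[
\gamma=\frac1{\beta-1},\qquad
I(M)=\int_0^M\Big(\frac{\varphi(s)}{s}\Big)^{\gamma}\,\frac{ds}{s}.
\]
Initial data are nonnegative, bounded and integrable. We say that \eqref{eq:PDE} has \emph{finite speed of propagation} if, whenever $u_0$ vanishes in a ball $B(x,r)$, there is $T>0$ such that $u(t)$ vanishes in $B(x,r/2)$ for $0\le t\le T$.

The space is as in Section~\ref{sec:prelim}. The geometry enters through an exit time bound $(E_\beta)$ and a hitting bound $(H_\beta)$, see Definitions~\ref{def:E} and~\ref{def:H}. Both follow from two-sided sub-Gaussian heat kernel estimates with walk dimension $\beta$. Our first result characterizes the nonlinearities.

\begin{theorem}\label{thm:main}
Assume that $(E_\beta)$ and $(H_\beta)$ hold. Then the following conditions are equivalent:
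\begin{itemize}
\item[(1)] $I(1)<\infty$.
\item[(2)] The equation \eqref{eq:PDE} has finite speed of propagation.
\end{itemize}
Moreover, there are $c,C>0$, depending only on $\beta$ and the constants in $(E_\beta)$ and $(H_\beta)$, with the following properties.
\begin{itemize}
\item[(a)] If $u_0\le M$ in $X$ and $u_0=0$ in $B(x,r)$, then $u(t)=0$ in $B(x,r/2)$ for $t\le cr^\beta I(2M)^{1-\beta}$.
\item[(b)] If $u_0\ge M>0$ in $B(x,r)$, then $\int_0^t\varphi(u(\tau))\,d\tau>0$ almost everywhere in $B(x,2r)$ for $t>Cr^\beta I(cM)^{1-\beta}$. If $I(1)=\infty$, this integral is positive almost everywhere in $X$ for every $t>0$.
\end{itemize}
\end{theorem}

For the wave equation, finite speed of propagation is equivalent to the Davies--Gaffney estimate for the heat semigroup \cite{Sikora}. On many fractals waves have infinite speed \cite{Lee,NgaiTangXie}, so this equivalence has no direct sub-Gaussian version. Our second result shows that the filtration equation provides one. It requires no doubling condition and no Sobolev or Poincar\'e inequality.

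\begin{theorem}\label{thm:space}
Assume that $I(1)<\infty$. Then the following conditions are equivalent:
\begin{itemize}
\item[(1)] The exit time bound $(E_\beta)$ holds.
\item[(2)] There is $c>0$ such that, whenever $u_0\le1$ in $X$ and $u_0=0$ in a ball $B(x,r)$, we have $u(t)=0$ in $B(x,r/2)$ for $t\le cr^\beta$.
\end{itemize}
The constant in each condition depends only on the constant in the other, $\beta$ and $\varphi$.
\end{theorem}

The proofs are carried out for the time integral $w=\int_0^t\varphi(u)\,d\tau$, a transformation familiar from the Stefan problem \cite{Duvaut}. It satisfies $\partial_tw=\varphi(Lw+u_0)$. Since $L$ is now inside the nonlinearity, a barrier can be the sum of a resolvent and a linear function of time. Neither gradients nor derivatives of $\varphi$ appear. In Section~\ref{sec:upper} we combine such barriers at all heights into a moving front, which replaces the traveling wave. For a front of speed $\sigma$, the layer where $u$ is of size $s$ has width about $(\varphi(s)/(\sigma s))^\gamma$. Thus $I(1)<\infty$ says that the total width is finite. In Section~\ref{sec:converse} we recover the exit time bound by comparison with a linear equation. In Section~\ref{sec:lower} we show that positivity crosses each of the layers, which gives the necessity of the integral condition.

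We point out two limitations. The operator is symmetric and independent of time, and the latter is essential for the integration in time. Also, part (b) of Theorem~\ref{thm:main} gives positivity of the time integral, and for general $\varphi$ we do not claim that $u(t)$ is positive at each fixed time.

Theorem~\ref{thm:main} has several consequences. The classical condition \eqref{eq:classical} is necessary and sufficient for all uniformly elliptic symmetric operators in divergence form in $\R^n$ and for all complete manifolds of nonnegative Ricci curvature, by the heat kernel bounds in \cite{Aronson,LiYau}. For $\varphi(s)=s(\log(e+1/s))^{-a}$ with $a>0$, the speed is finite exactly when $a>\beta-1$. Hence the walk dimension can be read off from the equations that have finite speed. On the Sierpi\'nski gasket $\beta=\log5/\log2$, so every $a$ with $1<a\le\beta-1$ gives finite speed in the plane and infinite speed on the gasket. Finally, we obtain the propagation rate for the porous medium equation.

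\begin{corollary}\label{cor:PME}
Assume that $c_0r^\alpha\le\mu(B(x,r))\le C_0r^\alpha$ for all $x\in X$ and $r>0$, and that the heat kernel satisfies \eqref{eq:HK}. Let $\varphi(s)=s^m$ with $m>1$. Suppose that $u_0$ vanishes outside $B(y,r_0)$ and has mass $\mathfrak m>0$, and set
\[
R(t)=(\mathfrak m^{m-1}t)^{\frac1{\beta+(m-1)\alpha}}.
\]
Then $u(t)=0$ outside $B(y,r_0+CR(t))$ for all $t>0$, and $u(t)>0$ almost everywhere in $B(y,cR(t))$ whenever $R(t)\ge Cr_0$. The constants $c,C>0$ depend only on $m$ and the constants in the assumptions.
\end{corollary}

The assumptions hold on the unbounded Sierpi\'nski gasket \cite{BarlowPerkins} and on unbounded generalized Sierpi\'nski carpets \cite{BarlowBass}, equipped with their geodesic metrics.

\section{Preliminaries}\label{sec:prelim}

\subsection{Dirichlet forms}
Let $(X,d)$ be a geodesic metric space with more than one point, in which closed balls are compact. Let $\mu$ be a Radon measure with full support, and let $(\cE,\cF)$ be a strongly local regular Dirichlet form on $L^2(X,\mu)$. We write $L$ for its nonpositive generator, $P_t=e^{tL}$ and $G_\lambda=(\lambda-L)^{-1}$. We assume that $P_t\one=\one$. These assumptions hold in the whole paper, and we refer to \cite{FOT} for the theory. Balls are open, and inequalities between functions are meant almost everywhere.

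Functions in $\cF$ are taken to be quasicontinuous. An inequality between such functions that holds almost everywhere in an open set holds quasieverywhere in that set. For a ball $B$, let $\cF(B)$ consist of the functions in $\cF$ that vanish quasieverywhere outside $B$, and let $G^B_\lambda$ be the resolvent of $(\cE,\cF(B))$. If $f\in L^2(X)$, $0\le f\le1$ and $\psi=\lambda G_\lambda f$, then $0\le\psi\le1$ and
\begin{equation}\label{eq:resolvent}
\cE(\psi,\eta)=\lambda\int_X(f-\psi)\eta\dmu
\end{equation}
for every $\eta\in\cF$. The same holds for $\psi=\lambda G_\lambda^Bf\in\cF(B)$ and $\eta\in\cF(B)$.

The following standard observation will serve as our maximum principle.

\begin{lemma}\label{lem:markov}
Let $f\in\cF$, $a\ge0$ and $\zeta=(f-a)_+$. Then $\cE(f,\zeta)\ge0$. Moreover, $\cE(f,\eta)\ge0$ for every compactly supported $\eta\in\cF$ that agrees with $\zeta$ in a neighborhood of the support of $\eta$.
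\end{lemma}

\begin{proof}
In the first case put $\eta=\zeta$. Let $g=\min\{f,a\}=f-\zeta$. Since $\eta\ge0$ and $g=a$ on $\{\eta>0\}$, we have $\min\{g+t\eta,a\}=g$ for $t>0$. The Markov property gives $\cE(g,g)\le\cE(g+t\eta,g+t\eta)$, and letting $t\to0$ shows that $\cE(g,\eta)\ge0$. By locality, $\cE(\zeta,\eta)=\cE(\eta,\eta)\ge0$. We add these inequalities.
\end{proof}

\subsection{Exit time and hitting bounds}

\begin{definition}\label{def:E}
The \emph{exit time bound} $(E_\beta)$ holds if there is $0<\delta<1$ such that, for every ball $B=B(x,r)$ and $\lambda=r^{-\beta}$,
\[
\lambda G_\lambda^B\one_B\ge\delta\quad\text{in }B(x,r/2).
\]
\end{definition}

If $\tau_B$ is the exit time of the associated diffusion from $B$, the left-hand side is the expectation of $1-\exp(-\tau_B/r^\beta)$. Thus $(E_\beta)$ is the resolvent form of the survival estimate in \cite{GrigoryanHu}.

\begin{definition}\label{def:H}
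The \emph{hitting bound} $(H_\beta)$ holds if there is $0<\delta<1$ such that, for every ball $B=B(x,r)$ and $\lambda=r^{-\beta}$,
\[
\lambda G_\lambda\one_B\ge\delta\quad\text{in }B(x,3r).
\]
\end{definition}

It is well known that the exit time bound follows from a tail estimate, see \cite{GrigoryanHu}. We prove the version that we need.

\begin{lemma}\label{lem:tail}
Assume that there is $\kappa>0$ such that, for every ball $B(z,\varrho)$ and $0<t\le\kappa\varrho^\beta$,
\begin{equation}\label{eq:tail}
\int_0^tP_\tau\one_{X\setminus B(z,\varrho)}\,d\tau\le\frac t8\quad\text{in }B(z,\varrho/2).
\end{equation}
Then $(E_\beta)$ holds with $\delta$ depending only on $\kappa$ and $\beta$.
\end{lemma}

\begin{proof}
Let $B=B(x,r)$, $\varrho=r/8$ and $\lambda=\max\{5/(\kappa\varrho^\beta),r^{-\beta}\}$. For every $z\in X$ we have, in $B(z,\varrho/2)$,
\[
\lambda G_\lambda\one_{X\setminus B(z,\varrho)}
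=\lambda^2\int_0^\infty e^{-\lambda t}\int_0^tP_\tau\one_{X\setminus B(z,\varrho)}\,d\tau\,dt
\le\frac18+\lambda^2\int_{5/\lambda}^\infty te^{-\lambda t}\,dt<\frac14.
\]
Let $g=\lambda G_\lambda\one_{B(x,5r/8)}$. Since $\lambda G_\lambda\one=\one$, it follows that $g\ge3/4$ in $B(x,r/2)$. It also follows that $g\le1/4$ in a neighborhood of $X\setminus B(x,3r/4)$. Put $\psi=\lambda G^B_\lambda\one_B$. Then $\eta=(g-\psi-1/4)_+$ belongs to $\cF(B)$, and Lemma~\ref{lem:markov} and \eqref{eq:resolvent} give
\[
0\le\cE(g-\psi,\eta)\le-\lambda\int_X(g-\psi)\eta\dmu\le-\frac\lambda4\int_X\eta\dmu.
\]
Hence $\eta=0$, and $\psi\ge1/2$ in $B(x,r/2)$. As $\lambda\ge r^{-\beta}$, we obtain $G^B_{r^{-\beta}}\one_B\ge G^B_\lambda\one_B\ge1/(2\lambda)$ in this ball.
\end{proof}

\subsection{Heat kernel estimates}
The two-sided sub-Gaussian estimates with walk dimension $\beta$ state that $P_t$ has a kernel $p_t$ satisfying
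\begin{equation}\label{eq:HK}
\frac{c_1\exp\big(-C_1(d(x,y)^\beta/t)^\gamma\big)}{\mu(B(x,t^{1/\beta}))}
\le p_t(x,y)\le
\frac{C_1\exp\big(-c_1(d(x,y)^\beta/t)^\gamma\big)}{\mu(B(x,t^{1/\beta}))}
\end{equation}
for all $t>0$ and almost all $x,y\in X$. For $\beta=2$ these are the Gaussian estimates.

\begin{lemma}\label{lem:HK}
If $\mu$ is doubling and \eqref{eq:HK} holds, then $(E_\beta)$ and $(H_\beta)$ hold.
\end{lemma}

\begin{proof}
Summing the upper bound over dyadic annuli gives
\[
P_\tau\one_{X\setminus B(z,\varrho)}\le C\exp\big(-c(\varrho^\beta/\tau)^\gamma\big)\quad\text{in }B(z,\varrho/2).
\]
This implies \eqref{eq:tail}, and hence $(E_\beta)$. The lower bound and doubling give $P_t\one_{B(x,r)}\ge c$ in $B(x,3r)$ for $r^\beta\le t\le2r^\beta$. Integrating against $\lambda e^{-\lambda t}$ gives $(H_\beta)$.
\end{proof}

\section{Filtration equations}\label{sec:equation}

Let $\cK$ be the set of nonnegative functions in $L^1(X)\cap L^\infty(X)$. Since $\varphi(s)/s$ is bounded on bounded intervals, we have $\varphi(f)\in\cK$ for $f\in\cK$. For the same reason, $f\mapsto\varphi(f)$ is continuous in $L^1(X)$ and in $L^2(X)$ on uniformly bounded subsets of $\cK$.

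\begin{definition}\label{def:solution}
Let $u_0\in\cK$. A bounded nonnegative function $u\in C([0,\infty);L^1(X))$ is a \emph{solution} of \eqref{eq:PDE} if, for every $t\ge0$, the function
\[
w(t)=\int_0^t\varphi(u(\tau))\,d\tau
\]
belongs to the domain $D(L)$ and satisfies $Lw(t)=u(t)-u_0$.
\end{definition}

Note that if $w(t)=0$ in a ball, then $u(\tau)=0$ in that ball for all $\tau\le t$.

\subsection{Existence and uniqueness}
Solutions are constructed by the implicit Euler scheme. This is standard, see \cite{CrandallPierre}, and we recall the argument.

\begin{lemma}\label{lem:resolvent}
For $h>0$ and $f\in\cK$ there is a unique $J_hf\in\cK$ such that $\varphi(J_hf)\in D(L)$ and $J_hf-hL\varphi(J_hf)=f$. The map $J_h$ preserves order, is a contraction in $L^1(X)$, and does not increase any $L^p$ norm. Moreover, $J_hf\to f$ in $L^1(X)$ as $h\to0$.
\end{lemma}

\begin{proof}
We may alter $\varphi$ outside the range of the data so that it is a homeomorphism of $\R$. Let $L_1$ be the generator of $P_t$ in $L^1(X)$ and let $\varepsilon>0$. By the theorem of Brezis and Strauss \cite{BrezisStrauss}, applied to the operator $\varepsilon-hL_1$, the equation
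\[
u_\varepsilon+\varepsilon\varphi(u_\varepsilon)-hL_1\varphi(u_\varepsilon)=f
\]
has a unique solution for each $f\in L^1(X)$. The map $f\mapsto u_\varepsilon$ preserves order, is a contraction in $L^1(X)$ and does not increase $L^p$ norms. For $f\in\cK$, order preservation shows that $u_\varepsilon$ increases as $\varepsilon$ decreases. Since $L$ is closed, the limit $J_hf$ has the stated properties. Uniqueness follows by testing the difference of two equations with the difference of the values of $\varphi$.

For $g\in D(L)$ we have $\int(J_hf-f)g\dmu=h\int\varphi(J_hf)Lg\dmu\to0$. Together with $\|J_hf\|_2\le\|f\|_2$, this gives convergence in $L^2(X)$. Convergence in $L^1(X)$ then follows from $\|J_hf\|_1\le\|f\|_1$.
\end{proof}

Given $u_0\in\cK$ and $h>0$, we write
\[
u_n=J_h^nu_0,\qquad w_n=h\sum_{j=1}^n\varphi(u_j),\qquad n\ge0.
\]
These functions are bounded, $w_n\in D(L)$, $w_0=0$, and
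\begin{equation}\label{eq:scheme}
w_n-w_{n-1}=h\varphi(u_n),\qquad Lw_n=u_n-u_0.
\end{equation}
In particular, $w_n$ is nondecreasing in $n$ and $w_n\le nh\varphi(\|u_0\|_\infty)$.

\begin{proposition}\label{prop:existence}
For every $u_0\in\cK$ there is a unique solution $u$ of \eqref{eq:PDE}. It depends monotonically on $u_0$, its $L^1$ and $L^\infty$ norms are nonincreasing in time, and $w_{\lfloor t/h\rfloor}\to w(t)$ in $L^1(X)$ as $h\to0$.
\end{proposition}

\begin{proof}
The operator $v\mapsto-L_1\varphi(v)$ is accretive in $L^1(X)$, see \cite{BrezisStrauss}. By Lemma~\ref{lem:resolvent} and the Crandall--Liggett theorem \cite{CrandallLiggett}, the functions $u_{\lfloor t/h\rfloor}$ converge in $L^1(X)$, locally uniformly in $t$, to a continuous curve $u(t)$. The functions $w_{\lfloor t/h\rfloor}$ then converge to $w(t)$ in $L^1(X)$ and $L^2(X)$. Since $L$ is closed, \eqref{eq:scheme} shows that $u$ is a solution. The remaining properties are inherited from $J_h$.

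If $\tilde u$ is another solution and $z=w-\tilde w$, then
\[
\frac d{dt}\cE(z,z)=-2\int_X(\varphi(u)-\varphi(\tilde u))(u-\tilde u)\dmu.
\]
Since $z(0)=0$ and $\varphi$ is strictly increasing, this forces $u=\tilde u$.
\end{proof}

In Sections~\ref{sec:upper} and~\ref{sec:lower} we estimate $w_n$ uniformly for small $h$ and pass to the limit at the end.

\section{Exit time bound implies finite speed of propagation}\label{sec:upper}

\subsection{A local estimate}
The first lemma bounds the growth of $w_n$ in a region that was initially empty. Its proof uses the iteration on shrinking balls by which survival estimates are improved in the linear theory \cite{GrigoryanHu}.

\begin{lemma}\label{lem:upper}
Assume that $(E_\beta)$ holds. There is $C_*\ge1$, depending only on $\beta$ and $\delta$, with the following property. Let $0\le l\le n$, $A>0$ and $A'\ge0$. If $u_0=0$, $w_l\le A'$ and $w_n\le A$ in $B(x,\rho)$, then
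\[
w_n\le A'+(n-l)h\,\varphi\big(C_*A\rho^{-\beta}\big)\quad\text{in }B(x,\rho/2).
\]
\end{lemma}

\begin{proof}
Let $s=C_*A\rho^{-\beta}$ and $p_j=A'+(j-l)h\varphi(s)$ for $l\le j\le n$. Suppose that $a>0$, $\varrho=(a/s)^{1/\beta}$, $B(z,2\varrho)\subset B(x,\rho)$ and
\begin{equation}\label{eq:stephyp}
w_j\le p_j+a\quad\text{in }B(z,2\varrho)\text{ for }l\le j\le n.
\end{equation}
We claim that then
\begin{equation}\label{eq:stepconc}
w_j\le p_j+(1-\delta)a\quad\text{in }B(z,\varrho/2)\text{ for }l\le j\le n.
\end{equation}

Let $B=B(z,\varrho)$, $\lambda=\varrho^{-\beta}$ and $\psi=\lambda G^B_\lambda\one_B$, so that $a\lambda=s$. By $(E_\beta)$ it suffices to show that
\begin{equation}\label{eq:barrier}
w_j\le p_j+a(1-\psi)\quad\text{in }B.
\end{equation}
This holds for $j=l$. Assume that it holds for $j-1$, and let $f=w_j+a\psi$ and $\zeta=(f-p_j-a)_+$. By \eqref{eq:stephyp}, $\zeta$ vanishes quasieverywhere in $B(z,2\varrho)\setminus B$. Choose a continuous cutoff function $\chi\in\cF$ that equals one in $B(z,3\varrho/2)$ and is supported in $B(z,2\varrho)$. Then $\eta=\chi\zeta$ belongs to $\cF(B)$, and $\cE(f,\eta)\ge0$ by Lemma~\ref{lem:markov}. On the set $\{\eta>0\}$ we have
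\[
h\varphi(u_j)=w_j-w_{j-1}>p_j-p_{j-1}=h\varphi(s),
\]
and hence $u_j>s$. Since $u_0=0$ in $B$, it follows from \eqref{eq:resolvent} and \eqref{eq:scheme} that
\[
0\le\cE(f,\eta)=\int_X\big(s(1-\psi)-u_j\big)\eta\dmu\le\int_X(s-u_j)\eta\dmu.
\]
Therefore $\eta=0$. This proves \eqref{eq:barrier}, and with it \eqref{eq:stepconc}.

Now let $a_i=(1-\delta)^iA$ and
\[
\varrho_i=(a_i/s)^{1/\beta}=(1-\delta)^{i/\beta}C_*^{-1/\beta}\rho.
\]
We choose $C_*$ so that $2\sum_i\varrho_i\le\rho/2$, and put $r_0=\rho$ and $r_{i+1}=r_i-2\varrho_i$. We have $w_j\le w_n\le p_j+a_0$ in $B(x,r_0)$. If $w_j\le p_j+a_i$ in $B(x,r_i)$ for all $l\le j\le n$, then the claim applies at every $z\in B(x,r_{i+1})$ and gives $w_j\le p_j+a_{i+1}$ in $B(x,r_{i+1})$. Letting $i\to\infty$ finishes the proof.
\end{proof}

\subsection{Construction of the front}
We now control all heights simultaneously. The estimate for one layer uses the layer above it at the same time and the layer below it at an earlier time.

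\begin{proposition}\label{prop:upper}
Assume that $(E_\beta)$ holds and $I(1)<\infty$. There is $c>0$, depending only on $\beta$ and $\delta$, such that if $u_0\le M$ in $X$ and $u_0=0$ in $B(x,r)$, then $u(t)=0$ in $B(x,r/2)$ for $t\le cr^\beta I(2M)^{1-\beta}$.
\end{proposition}

\begin{proof}
For $k\ge0$ let
\[
s_k=4^{-k}M,\qquad D_k=\frac{\varphi(s_k)}{s_k},\qquad S=\sum_{k=0}^\infty D_k^\gamma.
\]
Since $\varphi(s)/s\ge D_k/2$ for $s_k\le s\le2s_k$, we have $S\le2^\gamma I(2M)/\log2$. With $\Lambda\ge1$ to be chosen, set
\[
\sigma=\Lambda(S/r)^{\beta-1},\qquad T=\frac r{4\sigma}=\frac{r^\beta S^{1-\beta}}{4\Lambda}.
\]
It suffices to prove that $w(T)=0$ in $B(x,r/2)$.

We first choose the widths of the layers. Fix an integer $K\ge1$. For $0\le k\le K$ let
\[
y_k=\Big(\frac{64C_*D_k}\sigma\Big)^\gamma+\Big(\frac{4C_*}\Lambda\Big)^{1/\beta}r\,\one_{\{0,K\}}(k),
\qquad
\rho_k=\sum_{j=0}^K2^{-|k-j|/\beta}y_j.
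\]
Then $\rho_k\ge y_k$, and $1/2\le(\rho_{k+1}/\rho_k)^\beta\le2$ for $k<K$. Moreover,
\[
\sum_{k=0}^K\rho_k\le C(\beta)\bigg[\Big(\frac{64C_*}\Lambda\Big)^\gamma+2\Big(\frac{4C_*}\Lambda\Big)^{1/\beta}\bigg]r.
\]
We fix $\Lambda$, depending only on $\beta$ and $\delta$, so that the right-hand side is at most $r/4$.

The heights of the layers are $A_k=s_k\rho_k^\beta/C_*$ for $0\le k\le K$, and $A_{K+1}=A_K/2$. They satisfy
\begin{equation}\label{eq:heights}
A_k/8\le A_{k+1}\le A_k/2,\qquad 0\le k\le K.
\end{equation}
The first term of $y_k$ gives $\rho_k^{\beta-1}\ge64C_*D_k/\sigma$, that is,
\begin{equation}\label{eq:short}
\frac{4\rho_k}\sigma\,\varphi(s_k)\le\frac{A_k}{16},\qquad0\le k\le K.
\end{equation}
Since $D_k\le S^{\beta-1}$, we have $TD_k\le r^\beta/(4\Lambda)$, and so the second term gives
\begin{equation}\label{eq:long}
T\varphi(s_k)\le\frac{A_k}{16},\qquad k\in\{0,K\}.
\end{equation}

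Let $h\le\min_k\rho_k/\sigma$. For $k<K$ put $n_k=\lceil(\rho_k+\rho_{k+1})/(\sigma h)\rceil$, so that
\begin{equation}\label{eq:steps}
\rho_k+\rho_{k+1}\le\sigma n_kh\le4\rho_k.
\end{equation}
For $0\le k\le K+1$ and $nh\le T$ define
\[
B_{k,n}=B\Big(x,\ r-\sum_{j<k}\rho_j-\sigma nh\Big).
\]
Each of these balls contains $B(x,r/2)$. We claim that
\begin{equation}\label{eq:front}
w_n\le A_k\quad\text{in }B_{k,n}.
\end{equation}

We argue by induction on $n$ and, for fixed $n$, on $k$. The case $n=0$ is clear. The case $k=0$ follows from $w_n\le T\varphi(M)$ and \eqref{eq:long}. Assume that \eqref{eq:front} holds for all smaller values of $n$, and for the pair $(k,n)$ with $k\le K$. Let $z\in B_{k+1,n}$. Then $B(z,\rho_k)\subset B_{k,n}$, so $u_0=0$ and $w_n\le A_k$ in $B(z,\rho_k)$. We apply Lemma~\ref{lem:upper} in this ball with $A=A_k$, noting that $C_*A_k\rho_k^{-\beta}=s_k$.

If $k=K$, or if $k<K$ and $n\le n_k$, we take $l=0$ and $A'=0$. By \eqref{eq:long} in the first case, and by \eqref{eq:short} and \eqref{eq:steps} in the second,
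\[
w_n\le nh\varphi(s_k)\le A_k/16\le A_{k+1}\quad\text{in }B(z,\rho_k/2).
\]
Otherwise we take $l=n-n_k$. The first inequality in \eqref{eq:steps} shows that $B(z,\rho_k)\subset B_{k+2,l}$, so we may take $A'=A_{k+2}$. Using \eqref{eq:heights}, \eqref{eq:short} and \eqref{eq:steps}, we obtain
\[
w_n\le A_{k+2}+n_kh\varphi(s_k)\le\frac{A_{k+1}}2+\frac{A_k}{16}\le A_{k+1}\quad\text{in }B(z,\rho_k/2).
\]
Countably many of the balls $B(z,\rho_k/2)$ cover $B_{k+1,n}$, and the induction is complete.

Letting $h\to0$ in \eqref{eq:front} gives $w(T)\le A_K\le4^{-K}Mr^\beta$ in $B(x,r/2)$. Since $T$ does not depend on $K$, we may let $K\to\infty$.
\end{proof}

\section{Finite speed of propagation implies exit time bound}\label{sec:converse}

For the converse we bound $\varphi$ from below by an affine function. This makes $w$ a supersolution of a linear equation.

\begin{proposition}\label{prop:converse}
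Assume that condition {\rm(2)} of Theorem~\ref{thm:space} holds with a constant $c$. Then $(E_\beta)$ holds with $\delta$ depending only on $c$, $\beta$ and $\varphi(1/8)$.
\end{proposition}

\begin{proof}
Fix a ball $B(z,\varrho)$ and a bounded measurable set $F\subset X\setminus B(z,\varrho)$. Let $u$ be the solution with $u_0=\one_F$, and put $b=\varphi(1/8)$. Since $0\le u\le1$ and $\varphi$ is increasing, $\varphi(u)\ge b(u-1/8)$. Hence
\[
\partial_tw-bLw=\varphi(u)-bu+b\one_F\ge b\big(\one_F-\tfrac18\big).
\]
Both $\partial_tw$ and $Lw$ are continuous with values in $L^2(X)$, so Duhamel's formula applies and yields
\[
w(t)\ge\int_0^{bt}\big(P_\tau\one_F-\tfrac18\big)\,d\tau.
\]
By assumption, the left-hand side vanishes in $B(z,\varrho/2)$ for $t\le c\varrho^\beta$. Letting $F$ increase to $X\setminus B(z,\varrho)$, we obtain \eqref{eq:tail} with $\kappa=bc$. The claim follows from Lemma~\ref{lem:tail}.
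\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:space}]
Proposition~\ref{prop:upper} with $M=1$ shows that (1) implies (2), and Proposition~\ref{prop:converse} gives the converse.
\end{proof}

\section{Finite speed of propagation implies the integral condition}\label{sec:lower}

\subsection{A lower barrier}
The next lemma spreads positivity by means of a resolvent. The positivity may come either from the initial datum or from $w_l$.

\begin{lemma}\label{lem:lower}
Let $f\in\cK$ with $f\le1$, let $\lambda,s>0$ and $0<\varepsilon<1$, and put $A=s/\lambda$ and $\psi=\lambda G_\lambda f$. Let $l\ge0$, and assume that at almost every point at least one of the inequalities $w_l\ge A$ and $u_0\ge sf$ holds. Then
\[
w_n\ge A(\psi-\varepsilon)\quad\text{whenever}\quad(n-l)h\,\varphi(\varepsilon s)\ge A.
\]
\end{lemma}

\begin{proof}
For $j\ge l$ let $a_j=\max\{A-(j-l)h\varphi(\varepsilon s),\varepsilon A\}$. We show by induction that $w_j\ge A\psi-a_j$. This holds for $j=l$, since $\psi\le1$. Assume it for $j-1$ and let $\eta=(A\psi-w_j-a_j)_+$.

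On the set $\{\eta>0\}$ we have $w_l\le w_j<A$, and hence $u_0\ge sf$. On the same set $\psi>\varepsilon$ and
\[
h\varphi(u_j)=w_j-w_{j-1}<a_{j-1}-a_j\le h\varphi(\varepsilon s),
\]
so that $u_j<\varepsilon s<s\psi$. Lemma~\ref{lem:markov}, \eqref{eq:resolvent} and \eqref{eq:scheme} now give
\[
0\le\cE(A\psi-w_j,\eta)=\int_X(sf-s\psi+u_j-u_0)\eta\dmu\le\int_X(u_j-s\psi)\eta\dmu.
\]
Thus $\eta=0$, which completes the induction. Finally, $a_n=\varepsilon A$.
\end{proof}

\subsection{Expansion of positivity}
We apply the lemma at a decreasing sequence of heights. Since $\varphi(s)/s$ may oscillate, some heights have to be skipped.

\begin{proposition}\label{prop:lower}
Assume that $(H_\beta)$ holds and that $u_0\ge M>0$ in $B(x,r)$. There is $C$, depending only on $\beta$ and $\delta$, such that $w(t)>0$ almost everywhere in $B(x,2r)$ for $t>Cr^\beta I(\delta M/2)^{1-\beta}$. If $I(1)=\infty$, then $w(t)>0$ almost everywhere in $X$ for every $t>0$.
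\end{proposition}

\begin{proof}
Let $\varepsilon=\delta/2$, $\theta=2^{-\beta}\varepsilon$, $s_k=\theta^kM$ and
\[
q_k=\Big(\frac{\varphi(\varepsilon s_k)}{s_k}\Big)^\gamma,\qquad k\ge0.
\]
The sequence $(q_k)$ is positive and bounded. Let $\mathcal J$ be the set of those $k$ for which $q_j\le2^{j-k}q_k$ for all $j\ge k$. Given any $k$, an index $j\ge k$ that maximizes $2^{-j}q_j$ belongs to $\mathcal J$ and satisfies $q_k\le2^{k-j}q_j$. Also, $\varphi(s)/s\le\varphi(\varepsilon s_k)/(\varepsilon\theta s_k)$ for $\varepsilon s_{k+1}\le s\le\varepsilon s_k$. Consequently
\begin{equation}\label{eq:selected}
\sum_{k\in\mathcal J}q_k\ge\frac12\sum_{k=0}^\infty q_k\ge c(\beta,\delta)\,I(\varepsilon M).
\end{equation}

Choose finitely many indices $k_1<\dots<k_p$ in $\mathcal J$ and put $S=\sum_iq_{k_i}$. Let $R>0$ be such that
\begin{equation}\label{eq:radii}
\rho_i=Rq_{k_i}/S\le r,\qquad1\le i\le p.
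\end{equation}
Define
\[
A_i=s_{k_i}\rho_i^\beta,\qquad
\tau_i=\frac{A_i}{\varphi(\varepsilon s_{k_i})}=\frac{R^\beta q_{k_i}}{S^\beta}.
\]
Then $\sum_i\rho_i=R$ and $\sum_i\tau_i=R^\beta S^{1-\beta}$. The definition of $\mathcal J$ gives
\begin{equation}\label{eq:decay}
A_{i+1}\le(2^\beta\theta)^{k_{i+1}-k_i}A_i\le\varepsilon A_i.
\end{equation}
Let $r_0=r$, $r_i=r_{i-1}+\rho_i$, $l_0=0$ and $l_i=l_{i-1}+\lceil\tau_i/h\rceil$. We claim that
\begin{equation}\label{eq:expansion}
w_{l_i}\ge\varepsilon A_i\quad\text{in }B(x,r_i),\qquad1\le i\le p.
\end{equation}

Let $y\in B(x,r_i)$. Since $X$ is geodesic and $\rho_i\le r_{i-1}$, there is a point $z$ with $d(x,z)\le r_{i-1}-\rho_i$ and $d(z,y)<2\rho_i$. Thus $B(z,\rho_i)\subset B(x,r_{i-1})$. If $i=1$, then $u_0\ge s_{k_1}$ in $B(z,\rho_i)$. If $i>1$, then $w_{l_{i-1}}\ge A_i$ in $B(z,\rho_i)$, by the induction hypothesis and \eqref{eq:decay}. In both cases Lemma~\ref{lem:lower} applies with
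\[
f=\one_{B(z,\rho_i)},\qquad\lambda=\rho_i^{-\beta},\qquad s=s_{k_i},\qquad l=l_{i-1}.
\]
Together with $(H_\beta)$ it gives $w_{l_i}\ge(\delta-\varepsilon)A_i=\varepsilon A_i$ in $B(z,3\rho_i)$, which is a neighborhood of $y$. This proves \eqref{eq:expansion}.

Letting $h\to0$, we conclude that
\[
w(t)\ge\varepsilon A_p>0\quad\text{in }B(x,r+R)\quad\text{for }t>R^\beta S^{1-\beta}.
\]
For $R=r$, condition \eqref{eq:radii} always holds, and the first assertion follows from \eqref{eq:selected}. If $I(1)=\infty$, then $S$ can be made arbitrarily large. Since $(q_k)$ is bounded, \eqref{eq:radii} then holds for any given $R$, while $R^\beta S^{1-\beta}$ is as small as we wish. This gives the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Parts (a) and (b) are Propositions~\ref{prop:upper} and~\ref{prop:lower}, and (a) shows that (1) implies (2). If $I(1)=\infty$, choose two disjoint balls and let $u_0$ be the indicator function of the first. By (b), there is no $T>0$ such that $u$ vanishes up to time $T$ in any ball contained in the second. Hence (2) fails.
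\end{proof}

\section{Propagation rate for the porous medium equation}\label{sec:PME}

It remains to prove Corollary~\ref{cor:PME}. We use the monotonicity estimate of B\'enilan and Crandall \cite{BenilanCrandall}. The way we deduce a bound for the supremum from it follows an idea of Bonforte and V\'azquez \cite{BonforteVazquez}.

\begin{proof}[Proof of Corollary~\ref{cor:PME}]
By Lemma~\ref{lem:HK}, the bound $(E_\beta)$ holds. We will use the identity
\begin{equation}\label{eq:scaling}
t\big(\mathfrak mR(t)^{-\alpha}\big)^{m-1}=R(t)^\beta.
\end{equation}
Since $P_t\one=\one$ and both $w(t)$ and $Lw(t)$ are integrable, $Lw(t)$ has integral zero. Thus $u(t)$ has mass $\mathfrak m$ for every $t$. For $a\ge1$, the function $a^{1/(m-1)}u(at)$ is the solution with initial datum $a^{1/(m-1)}u_0\ge u_0$. Therefore
\begin{equation}\label{eq:BC}
u(t)\le a^{1/(m-1)}u(at),\qquad a\ge1.
\end{equation}

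We first bound $M=\|u(t)\|_\infty$. Let $z=w(2t)-w(t)$. Then $z\ge c_mtu(t)^m$ by \eqref{eq:BC}. Moreover, $\|z\|_1\le tM^{m-1}\mathfrak m$ and $-Lz=u(t)-u(2t)\le M$. For every $\tau>0$, the upper bound in \eqref{eq:HK} gives
\[
c_mtM^m\le\|z\|_\infty\le\|P_\tau z\|_\infty+\tau M\le C\tau^{-\alpha/\beta}tM^{m-1}\mathfrak m+\tau M.
\]
The choice $\tau=c_mtM^{m-1}/2$ leads to
\begin{equation}\label{eq:sup}
\|u(t)\|_\infty\le C\mathfrak mR(t)^{-\alpha}.
\end{equation}

For $\varphi(s)=s^m$, the quantity $I(2M)^{\beta-1}$ is a constant multiple of $M^{m-1}$. By Proposition~\ref{prop:upper}, the support of a solution bounded by $M$ advances by at most $C(\tau M^{m-1})^{1/\beta}$ in time $\tau$. By \eqref{eq:scaling} and \eqref{eq:sup}, it advances by at most $CR(2^{-k}t)$ between the times $2^{-k}t$ and $2^{1-k}t$. On the interval $[0,2^{-k}t]$ it advances by at most $C(2^{-k}t\|u_0\|_\infty^{m-1})^{1/\beta}$, which tends to zero as $k\to\infty$. Summing over $k\ge1$, we see that $u(t)=0$ outside $B(y,r_0+CR(t))$.

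Now suppose that $R=R(t)\ge r_0$, and let $s=C\mathfrak mR^{-\alpha}$ be the bound in \eqref{eq:sup}. The function $f=u(t)/s$ satisfies $0\le f\le1$, vanishes outside $B(y,CR)$, and has integral $cR^\alpha$. With $\lambda=R^{-\beta}$, the lower bound in \eqref{eq:HK} gives $\lambda G_\lambda f\ge2\varepsilon$ in $B(y,R)$, where $\varepsilon>0$ depends only on the constants in the statement. We apply Lemma~\ref{lem:lower} with $l=0$ to the solution with initial datum $u(t)$, and let $h\to0$. By \eqref{eq:scaling}, the time required is $sR^\beta/(\varepsilon s)^m\le Ct$. Hence there is a constant $C'>1$ such that
\[
\int_t^{C't}u(\tau)^m\,d\tau\ge\varepsilon sR^\beta>0\quad\text{in }B(y,R).
\]
It follows from \eqref{eq:BC} that $u(C't)>0$ almost everywhere in $B(y,R(t))$. Replacing $t$ by $t/C'$ completes the proof.
\end{proof}

\end{document}
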